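\documentclass[a4paper,11pt]{amsproc}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsfonts,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\finfield}{\mathbb{F}}
\newcommand{\freegrp}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\red}{\rightsquigarrow}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\title[Non-singular mixed identities]{Non-singular mixed identities for finite simple groups}
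\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mixed identity is non-singular if it remains a non-trivial word when its constants are deleted. We prove that every split simple algebraic group with two root lengths over an infinite perfect field satisfies such an identity. Consequently, the groups $\PSp_4(q)$ have non-singular mixed identities of bounded length. This disproves a conjecture of Bradford, Schneider, and Thom on finite simple groups, and a conjecture of Bradford, Ersoy, Schneider, and Thom on simple locally finite groups. We determine all counterexamples to both. For every finite simple group not of type $B_m$, $C_m$, $F_4$, or $G_2$, we show that the length of a shortest non-singular mixed identity is polynomially equivalent to the product of the degree and the field size.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

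This article is about identities with constants which survive the deletion of their constants. Let $G$ be a group and let $\freegrp_r$ be free on $x_1,\ldots,x_r$. A reduced word
\begin{equation}\label{eq:word}
w=c_0x_{i(1)}^{\varepsilon(1)}c_1\cdots c_{l-1}x_{i(l)}^{\varepsilon(l)}c_l\in G\ast\freegrp_r\qquad(\varepsilon(j)=\pm1)
\end{equation}
has \emph{length} $l$. It is a \emph{mixed identity} for $G$ if $w\neq1$ and the induced map $G^r\to G$ takes only the value $1$. The image of $w$ in $\freegrp_r$ is its \emph{content}, and $w$ is \emph{singular} if its content is trivial \cite{KlTh}.

Jones \cite{Jones} proved that a given law holds in only finitely many non-abelian finite simple groups. Bradford, Schneider, and Thom \cite{BST1} began the corresponding study of mixed identities. They showed that a finite group with no mixed identity of length at most $8$ is almost simple. They also pointed out that alternating and symplectic groups have mixed identities of bounded length. The symplectic ones are due to Tomanov \cite{Tom}, and Gordeev \cite{Gor} found analogues for all root systems with two root lengths. All these identities are singular.

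This led to the conjecture that the theorem of Jones extends to non-singular words: for each $l$, only finitely many non-abelian finite simple groups should have a non-singular mixed identity of length at most $l$ \cite[Conjecture~1]{BST2}. The conjecture was confirmed for alternating groups in \cite{ST} and for $\PSL_n(q)$ in \cite{BST2}. Recently, Bradford, Ersoy, Schneider, and Thom \cite{BEST} confirmed it for all families except the untwisted groups of type $B_m$, $C_m$ ($m\geq2$), $F_4$, and $G_2$. We say that these groups \emph{have two root lengths}. Our first main result is that the conjecture fails for each of these types.

\begin{theorem}\label{thm:finite}
Let $\mathcal F$ be a family of pairwise non-isomorphic non-abelian finite simple groups. Its members satisfy non-singular mixed identities of bounded length if and only if, for some $m_0$, all but finitely many of them are among the groups
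$$
\PSp_{2m}(q),\quad \Omega_{2m+1}(q)\quad(2\leq m\leq m_0),\qquad F_4(q),\qquad G_2(q).
$$
\end{theorem}

The identities come from algebraic groups. We write $H^{(k)}$ for the $k$th derived subgroup of a group $H$.

\begin{theorem}\label{thm:alg}
Let $\bG$ be a split adjoint simple algebraic group with two root lengths over an infinite perfect field $K$, and let $G\leq\bG(K)$ be generated by the root subgroups. Let $r\geq2$ and
$$
k\coloneqq1+\lceil\log_2(1+r\dim\bG)\rceil.
$$
Then every element of $\freegrp_r^{(k)}$ is the content of a word in $G\ast\freegrp_r$ which is identically equal to $1$ on $\bG^r$.
\end{theorem}

It was conjectured in \cite[Conjectures~3(i)]{BEST} that all mixed identities of infinite simple locally finite groups are singular. By \cite[Theorem~1]{BEST}, only the groups in the following corollary could be exceptions. Locally finite fields are perfect, so Theorem~\ref{thm:alg} shows that all of them are.

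\begin{corollary}
An infinite simple locally finite group has a non-singular mixed identity if and only if it is of type $B_m$, $C_m$ ($m\geq2$), $F_4$, or $G_2$ over an infinite locally finite field.
\end{corollary}

There are two further consequences. First, \cite[Question~1]{BST2} asks whether a finite group with a non-singular mixed identity of length $l$ has a law of length bounded in terms of $l$. By Theorem~\ref{thm:finite} and \cite{Jones}, the answer is no. Second, Gordeev, Kunyavski\u{\i}, and Plotkin \cite{GKP} extended Borel's dominance theorem \cite{Borel} to non-singular words with generic constants. It does not extend to arbitrary constants, since a non-singular word map on $\PSp_4(\mathbb C)$ can be constant.

We now turn to the growth of the length. To a non-abelian finite simple group $G$ we attach two numbers $n$ and $q$. Let $n$ be the degree if $G=A_n$, the dimension of the natural module if $G$ is classical, and $1$ otherwise. Let $q$ be the usual field parameter if $G$ is of Lie type, and $1$ otherwise.

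\begin{theorem}\label{thm:length}
The following hold for every non-abelian finite simple group $G$, with absolute implied constants and an absolute exponent $C$.
\begin{enumerate}[\normalfont(i)]
\item $G$ has a mixed identity with content $x$ of length $O((nq)^C)$.
\item Every non-singular mixed identity for $G$ has length $\Omega(n^{1/4})$, and length $\Omega(n^{1/2})$ if $G$ is classical.
\item A non-singular mixed identity for $G$ has length $\Omega((nq)^{1/4})$, unless $G$ has two root lengths and the content lies in $[\freegrp_r,\freegrp_r]$.
\end{enumerate}
\end{theorem}

Thus a shortest non-singular mixed identity has length $(nq)^{\Theta(1)}$ whenever $G$ does not have two root lengths. For words in one variable this holds for all $G$, so that the conjecture is true for such words.

In terms of $n$, the best previous lower bound was $\Omega(\log n/\log\log n)$, see \cite{ST,BST2} and \cite[Theorem~6]{BEST}. The best previous upper bounds known to us come from laws. They are $\exp(O(\log^4n\log\log n))$ for $A_n$ \cite{KoTh}, and $q^{\lfloor n/2\rfloor}$ up to logarithmic factors for $\PSL_n(q)$ with $n$ fixed \cite{BT}. Part~(ii) follows from an estimate for typical values.

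\begin{theorem}\label{thm:fix}
Let $w$ be a non-singular word of length $l$.
\begin{enumerate}[\normalfont(i)]
\item If the constants of $w$ lie in $S_n$, then the average number of fixed points of $w(g)$, for $g\in A_n^r$, is at most $4l^4$.
\item Let $\tilde G$ be one of $\SL(V)$, $\Sp(V)$, $\SU(V)$, $\Omega(V)$, for a space $V$ over a finite field $K$ whose bilinear or hermitian form, if any, is non-degenerate. If the constants of $w$ lie in $\GL(V)$, then the average number of fixed vectors of $w(g)$, for $g\in\tilde G^r$, is at most $\card{K}^{6l^2}$.
\end{enumerate}
\end{theorem}

Let us indicate where the methods come from. For Theorem~\ref{thm:alg} we regard word maps as points of $\bG$ over the ring $K[\bG^r]$. We show that singular words produce a large supply of root elements over this ring, and that deep commutators of the variables are products of these root elements. The idea of extracting root elements by means of the identities of Tomanov and Gordeev is due to Stepanov \cite{Step}, who used it to classify intermediate subgroups of doubly laced Chevalley groups when $2$ is invertible. The second step is modelled on the nilpotency of unstable $K_1$, due to Bak \cite{Bak} and Hazrat--Vavilov \cite{HV}, and uses the localization method of Quillen and Suslin \cite{Sus}. For a group such as $\Sp_4(\mathbb C)$, the existence of a non-singular mixed identity can also be derived by combining those results, which does not seem to have been noticed. We need all types and all characteristics, and give a direct proof.

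The upper bound in Theorem~\ref{thm:length} uses commutators to compute, following Maurer--Rhodes \cite{MR}, Barrington \cite{Bar}, and Ben-Or--Cleve \cite{BC}. Theorem~\ref{thm:fix} uses the re-rooting of random trees, as in \cite{AL}, and a tensor argument of a kind familiar from non-commutative rank \cite{FR}.

Section~\ref{sec:basic} collects the tools for constructing short words. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg} and can be read on its own. Sections~\ref{sec:alt} and~\ref{sec:class} treat the alternating and the classical groups. Section~\ref{sec:field} deals with the field size and completes the proofs of Theorems~\ref{thm:finite} and~\ref{thm:length}, using the classification of finite simple groups. We close with some open questions.

\section{Basic observations}\label{sec:basic}

Groups act on the right, $y^g=g^{-1}yg$, and $[y,z]=y^{-1}y^z$. The singular words are the products of conjugates of constants. They remain singular when arbitrary words are substituted for the variables.

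In this section $G$ is a non-abelian finite simple group. A quantity is \emph{small} if it is at most $C(nq)^C$ for an absolute constant $C$. The constructions below enlarge $C$. They will be nested only a bounded number of times, except where we estimate the length explicitly. A map $G\to G$ is \emph{cheap} if it is induced by a singular word in $G\ast\gen x$ of small length. Theorem~\ref{thm:length}(i) says that the identity map is cheap.

\begin{lemma}\label{lem:bounded}
Theorem~\ref{thm:length}(i) holds when $n$ is bounded.
\end{lemma}

\begin{proof}
In this case $\card G$ is small. By \cite[Theorem~2]{ST}, every map $G\to G$ is induced by a word of length polynomial in $\card G$. The words constructed there are products of conjugates of commutators in $G\ast\gen x$, so they are singular.
\end{proof}

Now let $G$ be alternating or classical with $n$ large. Call $Y\subseteq G$ \emph{readable} if, for some $g\neq1$, the map which is $g$ on $Y$ and $1$ elsewhere is cheap. This then holds for all $g$, since every element is a product of $O(\log\card G)$ conjugates of any non-trivial element \cite{LS}. A function on $G$, or on a readable subset, is \emph{readable} if it has a small number of values and its fibres are readable. Partially defined maps to $G$ are extended by $1$.

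\begin{lemma}\label{lem:boole}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item Complements of readable sets, and unions and intersections of a small number of readable sets, are readable. Hence any function of boundedly many readable functions is readable.
\item A readable map $G\to G$ is cheap.
\item If $\varphi$ is readable and $w\in G\ast\gen x$ has small length, then $\varphi\circ w$ is readable.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g\neq1$ with $g=[g^a,g^b]$ for some $a,b\in G$, for instance a $3$-cycle, or a transvection in a subgroup $\SL_3$. For words $w,w'$ put
$$
w\wedge w'\coloneqq[w^a,w'^b],\qquad\neg w\coloneqq gw^{-1}.
$$
The word $w\wedge w'$ has value $g$ where both words have value $g$. It has value $1$ where one of them has value $1$, whatever the value of the other. Combining $k$ words along a balanced binary tree multiplies the maximal length by at most $4k^2$. This proves (i). For (ii), multiply the words belonging to the fibres. For (iii), substitute $w$.
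\end{proof}

The next lemma supplies the first readable sets. Let $\tilde G$ be $A_n$ or the quasisimple classical group covering $G$.

\begin{lemma}\label{lem:test}
Let $S\leq\tilde G$ be perfect and contain a non-central element $g$ with $g=[g^a,g^b]$ for some $a,b\in\tilde G$. Let $y_0\in\tilde G$. For each conjugate $y$ of $y_0$, let $N_y$ be the normal closure of $y$ in $\gen{S,y}$. Assume the following.
\begin{enumerate}[\normalfont(a)]
\item The groups $\gen{S,y}$ have small order, and the evaluation maps $S\ast\gen x\to\gen{S,y}$ have a small number of different kernels.
\item Each $N_y$ is abelian or contains $S$.
\end{enumerate}
Then the set of $x\in G$ for which $N_{y_0^x}$ is non-abelian is readable.
\end{lemma}

\begin{proof}
Choose one conjugate for each kernel. Let $y$ run through the chosen conjugates with $N_y$ abelian, and $z$ through the others. We may assume that both kinds occur. Since $g\in S\leq[N_z,N_z]$, some word $w_{y,z}$ in the derived subgroup of the normal closure of $x$ has value $g$ at $z$. It has value $1$ at $y$. As $\gen{S,y}\times\gen{S,z}$ has small order, we can replace $w_{y,z}$ by a word of small length with the same two values. Then $\bigwedge_z\neg\bigwedge_yw_{y,z}$ has value $g$ at every $y$ and value $1$ at every $z$. Whether a word has value $1$, or value $g$, depends only on the kernel. Substituting $y_0^x$ for $x$ completes the proof.
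\end{proof}

\section{The algebraic groups with two root lengths}\label{sec:alg}

In this section we prove Theorem~\ref{thm:alg} and keep its notation. Let $p\geq0$ be the characteristic of $K$. Fix a split maximal torus $T$, a Borel subgroup $B=TU$, the root system $\Phi$, and Chevalley parametrizations $u_\alpha$ of the root subgroups $U_\alpha$. The group $G$ is Zariski dense in $\bG$.

Let $d\in\{2,3\}$ be the ratio of the squared root lengths. If a long root $\alpha$ and a short root $\beta$ form a base of a subsystem of type $B_2$ or $G_2$, then
\begin{equation}\label{eq:comm}
[u_\alpha(a),u_\beta(b)]=u_{\alpha+\beta}(\pm ab)\cdots u_{\alpha+d\beta}(\pm ab^d)\cdot u,
\end{equation}
where $u=1$ if $d=2$, and $u\in U_{2\alpha+3\beta}$ if $d=3$. Every short root is of the form $\alpha+\beta$, and every long root is of the form $\alpha+d\beta$.

\subsection{Separating root elements}

Let $\cA\neq0$ be a commutative $K$-algebra and let $G\leq\Delta\leq\bG(\cA)$.

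\begin{lemma}\label{lem:sep}
Suppose that $g\in\Delta$ lies in $U(\cA)$, or is congruent to $1$ modulo a nilpotent ideal $J$. Write
$$
g=\prod_{\alpha<0}u_\alpha(a_\alpha)\cdot t\cdot\prod_{\alpha>0}u_\alpha(a_\alpha),\qquad t\in T(\cA),
$$
with any fixed order in each product. Then all the factors lie in $\Delta$.
\end{lemma}

\begin{proof}
Let $T_0\leq G$ be generated by the elements $\alpha^\vee(\lambda)$, $\lambda\in K^\times$. Each root extends to a ring homomorphism $\ints[T_0]\to K$. It is onto, because its image contains all squares and $K$ is perfect. To the weight $0$ we attach the augmentation $\ints[T_0]\to\ints$.

Let $\alpha\in\Phi$ and $\alpha\neq\chi\in\Phi\cup\{0\}$. Then some element of $\ints[T_0]$ is killed by $\chi$ but not by $\alpha$. If $\chi\neq-\alpha$, take $t_0-1$ with $\chi(t_0)=1\neq\alpha(t_0)$. If $\chi=-\alpha$, take
$$
\sum_{I\subseteq\{1,2,3\}}(-1)^{\card I}\alpha^\vee(\mu_I)^{-1},\qquad\mu_I\coloneqq\mu_0+\sum_{i\in I}\mu_i.
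$$
Its image under $-\alpha$ is a third difference of a quadratic polynomial, hence zero. Its image under $\alpha$ is $\sum_I\pm\mu_I^{-2}$, which is a non-zero rational function and so is non-zero for suitable $\mu_i\in K$. Multiplying such elements and normalizing, we find $\delta_\alpha\in\ints[T_0]$ with $\alpha(\delta_\alpha)=1$ and $\chi(\delta_\alpha)=0$ for all $\chi\neq\alpha$. Put $\delta_0\coloneqq1-\sum_\alpha\delta_\alpha$.

Let $M$ be $U(\cA)$, respectively the kernel of reduction modulo $J$. It has a finite central series $M=M_1\geq M_2\geq\cdots$, given by heights, respectively by the powers of $J$. Put $M_j^\chi\coloneqq M_j\cap U_\chi(\cA)$, where $U_0\coloneqq T$. Then $M_j/M_{j+1}$ is the direct sum of the images of the $M_j^\chi$, and the $\delta_\chi$ act on it as the projections.

Write $\delta_\chi=\sum_in_it_i$. The map $y\mapsto\prod_i(t_iyt_i^{-1})^{n_i}$ preserves $\Delta\cap M$ and fixes $M_1^\chi$ pointwise. For $k\geq j$ it sends $M_j^\chi M_k$ into $M_j^\chi M_{k+1}$, as $M_k/M_{k+1}$ is central. Iterating it shows that, for $y\in\Delta\cap M_j$, the $\chi$-component of $y$ in $M_j/M_{j+1}$ is represented by an element of $\Delta\cap M_j^\chi$.

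Now suppose that each factor of $g$ has the form $y_\chi z_\chi$ with $y_\chi\in\Delta\cap M_1^\chi$ and $z_\chi\in M_j^\chi$. This is trivially so for $j=1$. Let $y$ be the ordered product of the $y_\chi$. Then $y^{-1}g\in\Delta\cap M_j$ has the components $z_\chi$, so the supposition also holds for $j+1$. For large $j$ this is the assertion.
\end{proof}

The lemma holds for every choice of positive roots. It therefore applies to the commutator of any two non-opposite root elements. Put
$$
R_\alpha(\Delta)\coloneqq\{a\in\cA\mid u_\alpha(a)\in\Delta\}.
$$
Conjugation by $T_0$ shows that this is a $K$-subspace, and it contains $1$. Conjugation by representatives of the Weyl group shows that it depends only on the length of $\alpha$. We write $R_{\rm l}(\Delta)$ and $R_{\rm s}(\Delta)$ for long and short roots.

\begin{lemma}\label{lem:ring}
We have $R_{\rm l}(\Delta)\subseteq R_{\rm s}(\Delta)$, with equality if $p\neq d$. Both spaces are stable under multiplication by $b^d$ for every $b\in R_{\rm s}(\Delta)$.
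\end{lemma}

\begin{proof}
Let $a\in R_{\rm l}(\Delta)$ and $b\in R_{\rm s}(\Delta)$. By \eqref{eq:comm} and Lemma~\ref{lem:sep}, $ab\in R_{\rm s}(\Delta)$ and $ab^d\in R_{\rm l}(\Delta)$. In particular $b^d\in R_{\rm l}(\Delta)$, and the inclusion and the stability follow. Moreover $(1+\lambda b)^d\in R_{\rm l}(\Delta)$ for all $\lambda\in K$. As $K$ is infinite, the coefficient $db$ of $\lambda$ lies in $R_{\rm l}(\Delta)$.
\end{proof}

\subsection{A word with values in a root subgroup}

The constant $s$ in the next proof is one of the small elements which underlie the identities of \cite{Tom,Gor}. We need to control a derivative as well, so we give the full argument. The dimension count is a standard one for spherical conjugacy classes, see \cite{CCC}.

\begin{lemma}\label{lem:word}
Let $\alpha\in\Phi$, and assume that $\alpha$ is long or $p=d$. There are a singular word $h\in G\ast\gen x$ and a function $\rho\in K[\bG]$ such that $h(x)=u_\alpha(\rho(x))$ on $\bG$, and the polynomial $\rho(u_\alpha(\lambda))$ in $\lambda$ has a non-zero linear term.
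\end{lemma}

\begin{proof}
Let $\theta$ be the highest root and $\beta$ the highest short root. For $\chi\in\{\theta,\beta\}$, let $P_\chi\geq B$ be the parabolic subgroup whose roots $\psi$ are those with $(\psi,\chi)\geq0$. The number $e=\dim\bG/P_\beta$ of roots with $(\psi,\beta)>0$ is $2m-1$, $4m-5$, $15$, $5$ in types $B_m$ ($m\geq2$), $C_m$ ($m\geq3$), $F_4$, $G_2$, respectively.

\emph{Step 1: There is $s\in G$ whose class $\mathcal C$ in $\bG(\overline K)$ has dimension at most $e+1$ and contains a non-central element of $L\coloneqq\gen{T,U_\beta,U_{-\beta}}$.}

If $p=d$, take $s=u_\beta(1)$. If $(\psi,\beta)\geq0$ and $\psi+\beta$ is a root, then $\psi$ is short, $\psi+\beta$ is long, and the structure constant is $\pm d=0$. So $P_\beta$ normalizes $U_\beta$, and $\dim\mathcal C\leq e+1$. If $p\neq d$, choose $s$ as follows.
\begin{itemize}
\item In type $B_m$, where $G=\Omega_{2m+1}(K)$, take the negative of a reflection. The quadratic form represents every scalar, so we can arrange that $s$ has trivial spinor norm.
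\item In type $C_m$ take $\theta^\vee(-1)$, and in type $F_4$ take $\beta^\vee(-1)$.
\item In type $G_2$ take the image of $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ under the homomorphism $\SL_2\to\bG$ attached to $\beta$. Over $\overline K$ it is conjugate to $\beta^\vee(\omega)$, with $\omega$ of order three.
\end{itemize}
In these four cases $s$ is conjugate to an element of $T$ on which exactly $2m$, $4m-4$, $16$, $6$ roots are non-trivial, all of them short. Hence $\dim\mathcal C=e+1$. After applying the Weyl group, $\beta$ is one of these roots.

\emph{Step 2: A dense $B$-orbit in $\mathcal C$.} Let $n_\beta\in L$ represent the reflection in $\beta$. A non-central element of $L$ lies outside some Borel subgroup of $L$. By the Bruhat decomposition, $\mathcal C$ therefore contains some $g_0\in U_\beta Tn_\beta$. An element of $B$ commuting with $g_0$ lies in $B\cap B^{n_\beta}$, which has codimension $e$ in $B$. Moreover, its $T$-part is fixed by $n_\beta$. So the $B$-orbit of $g_0$ has dimension at least $e+1$, and it is dense in $\mathcal C$.

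\emph{Step 3: Long roots.} Put $\gamma\coloneqq d\beta-\theta$ and $z\coloneqq u_\theta(1)$. Then $\gamma$ is a positive long root, and the reflection in $\beta$ sends $\theta$ to $-\gamma$. Hence $z^{g_0}=u_{-\gamma}(c)$ with $c\neq0$. Let $y\coloneqq u_\beta(1)$ if $d=2$ and $y\coloneqq z$ if $d=3$, and consider the singular word
$$
h_0(x)\coloneqq[y,z^{s^x}].
$$
We claim that $h_0$ maps $\bG$ into $U$. By Step~2 it suffices to check that $[y,z^g]\in U$ for $g=g_0^b$ with $b\in B$. Here $z^g\in U_{-\gamma}^b$, since $U_\theta$ is normal in $B$. If $d=2$, then $(\gamma,\theta)=0$, so $z^g\in P_\theta$, while $y$ lies in the unipotent radical of $P_\theta$. If $d=3$, then $[z,z^g]\in U_{\theta-\gamma}^b$, and $\theta-\gamma$ is the long simple root. This proves the claim.

Choose $x_0\in\bG(\overline K)$ with $s^{x_0}=g_0$. The element $u=u_\gamma(\lambda)$ commutes with $y$ and $z$, so $h_0(x_0u)=h_0(x_0)^u$. If $d=2$, then \eqref{eq:comm} gives
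\begin{align*}
h_0(x_0)&=u_{\theta-\beta}(\pm c)\,u_\theta(\pm c),\\
h_0(x_0u)&=u_{\theta-\beta}(\pm c)\,u_\beta(\pm c\lambda)\,u_\theta(\pm c\pm c^2\lambda).
\end{align*}
If $d=3$, then $h_0(x_0)=u_{\theta-\gamma}(\pm c)$ and $h_0(x_0u)=u_{\theta-\gamma}(\pm c)\,u_\theta(\pm c\lambda)$.

Order the positive roots by height, and let $\rho\in K[\bG]$ be the $\theta$-coordinate of $h_0$. Apply Lemma~\ref{lem:sep} to the group of singular word maps in $\bG(K[\bG])$. It shows that $u_\theta(\rho)$ is given by a singular word $h_1$. The linear coefficient of $\rho(xu_\gamma(\lambda))$ is a regular function of $x$ which does not vanish at $x_0$. So it does not vanish at some $x_1\in G$. For $\alpha$ long, take $h(x)\coloneqq h_1(x_1x^{n_1})^{n_2}$, where $n_1,n_2\in G$ satisfy $U_\alpha^{n_1}=U_\gamma$ and $U_\theta^{n_2}=U_\alpha$.

\emph{Step 4: Short roots when $p=d$.} Let $\tau\colon\bG'\to\bG$ be the special isogeny from the split adjoint group of dual type. It maps root subgroups to root subgroups, and $\tau(u_{\alpha'}(\lambda))=u_\alpha(\pm\lambda)$ for a long root $\alpha'$ of $\bG'$. Take $h'$ and $\rho'$ for $\alpha'$, and obtain $h$ by applying $\tau$ to the constants of $h'$. Then $h(\tau(x))=u_\alpha(\pm\rho'(x))$. Since $\tau$ is surjective, $h=u_\alpha(\rho)$ with $\rho\circ\tau=\pm\rho'$. Hence $\rho(u_\alpha(\lambda))=\pm\rho'(u_{\alpha'}(\pm\lambda))$, as required.
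\end{proof}

\subsection{The group of word maps}

Let $\cO\coloneqq K[\bG^r]$, so that $\bG(\cO)$ is the group of morphisms $\bG^r\to\bG$. Let $H\leq\bG(\cO)$ be the image of $G\ast\freegrp_r$, and let $N\trianglelefteq H$ be the image of the singular words. Our goal is to prove $H^{(k)}\leq N$. Put $R_\alpha\coloneqq R_\alpha(N)$.

\begin{lemma}\label{lem:approx}
Let $I$ be a proper ideal of $\cO$, and let $\overline H$ be the image of $H$ in $\bG(\cO/I)$. Then $R_\alpha(\overline H)=(R_\alpha+I)/I$ for every root $\alpha$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear. By Lemma~\ref{lem:ring} we may assume that $\alpha$ is long or $p=d$. Take $h$ and $\rho$ from Lemma~\ref{lem:word}. Let $b\in R_\alpha(\overline H)$ and $\lambda\in K$, and lift $u_\alpha(\lambda b)$ to $y\in H$. Since $h$ is singular, $u_\alpha(\rho(y))=h(y)\in N$. Thus $\rho(u_\alpha(\lambda b))$ lies in the subspace $(R_\alpha+I)/I$ for all $\lambda\in K$. So does the coefficient of $\lambda$, which is a non-zero scalar multiple of $b$.
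\end{proof}

We need a large ring over which all $R_\alpha$ are modules. Take $\rho$ from Lemma~\ref{lem:word} for a long root. Let $W\subseteq K[\bG]$ be the finite-dimensional space spanned by the functions $\rho(cxc')^d$ with $c,c'\in G$. By density, $\bG$ acts on $W$ by right translation, and the evaluations at points of $G$ span the dual of $W$. Hence the matrix coefficients of this representation lie in $W$. They generate the coordinate ring of its image $\bG_0\leq\SL(W)$. As $\rho$ is non-constant and $\bG(\overline K)$ is simple, $\bG\to\bG_0$ is a bijective isogeny. Put
$$
\cO_0\coloneqq K[\bG_0^r]\subseteq\cO.
$$
Then $\cO$ is a finitely generated $\cO_0$-module. The functions $\rho(cx_ic')$ lie in $R_{\rm l}(N)$, so every $R_\alpha$ is an $\cO_0$-submodule by Lemma~\ref{lem:ring}.

From now on $\Lambda$ denotes a localization of $\cO_0$, or a polynomial ring over such a localization. All these rings lie in a polynomial ring over the field of fractions of $\cO$. We define
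$$
E(\Lambda)\coloneqq\gen{u_\alpha(\lambda b)\mid\alpha\in\Phi,\ \lambda\in\Lambda,\ b\in R_\alpha}.
$$
Note that $G\leq E(\cO_0)\leq N$.

\begin{lemma}\label{lem:local}
There is a non-zero $f\in\cO_0$ with $[H,H]\leq E(\cO_0[1/f])$.
\end{lemma}

\begin{proof}
Let $\fm\subset\cO_0$ be the maximal ideal of the identity of $\bG_0^r$. Only the identity of $\bG^r$ lies above it. So $\cO_\fm$ is a local ring with residue field $K$, and $\cO/\fm^j\cO=\cO_\fm/\fm^j\cO_\fm$ has a nilpotent maximal ideal for each $j\geq1$. The element $x_i\in\bG(\cO_\fm)$ reduces to $1$ over the residue field. It therefore lies in the big cell:
$$
x_i=\prod_{\alpha<0}u_\alpha(a_{i,\alpha})\cdot t_i\cdot\prod_{\alpha>0}u_\alpha(a_{i,\alpha}),\qquad a_{i,\alpha}\in\cO_\fm,\quad t_i\in T(\cO_\fm).
$$
By Lemma~\ref{lem:sep}, all the factors lie in the image of $H$ modulo $\fm^j$. By Lemma~\ref{lem:approx}, the elements $a_{i,\alpha}$ and $\alpha(t_i)^{\pm1}b$, for $b\in R_\alpha$, lie in $R_\alpha+\fm^j\cO_\fm$ for every $j$. Krull's intersection theorem shows that they lie in $(R_\alpha)_\fm$.

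The modules $R_\alpha$ are finitely generated, so one denominator $f\in\cO_0\setminus\fm$ serves for all these elements. With $E\coloneqq E(\cO_0[1/f])$, each $t_i$ normalizes $E$, and $x_i\in Et_i$. The $t_i$ commute and $G\leq E$. Hence $[H,H]\leq E$.
\end{proof}

\subsection{Patching}

The next lemma is the usual dilation principle, for the system of modules $R_\alpha$.

\begin{lemma}\label{lem:dil}
Let $0\neq f\in\cO_0$, and let $g(X)\in E(\Lambda[1/f][X])$ with $g(0)=1$. Then $g(f^jX)\in E(\Lambda[X])$ for all large $j$.
\end{lemma}

\begin{proof}
Let $E_j$ be generated by the elements $u_\alpha(f^j\lambda b)$ with $\alpha\in\Phi$, $\lambda\in\Lambda[X]$, and $b\in R_\alpha$. We claim that, given $y\in E(\Lambda[1/f])$ and $j_0\geq0$, we have $yE_jy^{-1}\leq E_{j_0}$ for large $j$. It suffices to treat $y=u_\gamma(f^{-e}\mu a)$ with $e\geq0$, $\mu\in\Lambda$, and $a\in R_\gamma$.

Let $\alpha\neq-\gamma$. Conjugating $u_\alpha(f^j\lambda b)$ by $y$ multiplies it by factors
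$$
u_{i\gamma+i'\alpha}\big(f^{ji'-ei}\mu^i\lambda^{i'}\cdot C_{i,i'}a^ib^{i'}\big),\qquad 1\leq i,i'\leq3,
$$
where the $C_{i,i'}$ are the constants in the commutator formula. Lemma~\ref{lem:sep}, applied to the commutator of $u_\gamma(a)$ and $u_\alpha(b)$, gives $C_{i,i'}a^ib^{i'}\in R_{i\gamma+i'\alpha}$. So the conjugate lies in $E_{j_0}$ once $j\geq j_1\coloneqq j_0+3e$.

Now let $\alpha=-\gamma$ and $j\geq(d+1)j_1$. By \eqref{eq:comm}, for suitable roots $\alpha',\beta'$, the element $u_\alpha(f^j\lambda b)$ is one of the factors of
$$
[u_{\alpha'}(f^{j_1}),u_{\beta'}(\pm f^{j-j_1}\lambda b)]\quad\text{or}\quad[u_{\alpha'}(\pm f^{j-dj_1}\lambda b),u_{\beta'}(f^{j_1})],
$$
according as $\alpha$ is short or long. Solving for this factor writes it as a product of generators of $E_{j_1}$ belonging to roots other than $-\gamma$. The claim follows.

Since $g(0)=1$, the element $g(X)$ is a product of terms $yu_\alpha(X\lambda(X)b)y^{-1}$ with $y\in E(\Lambda[1/f])$, $\lambda(X)\in\Lambda[1/f][X]$, and $b\in R_\alpha$. After substituting $f^jX$ for $X$, with $j$ large, each term lies in $E_0=E(\Lambda[X])$ by the claim.
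\end{proof}

\begin{lemma}\label{lem:patch}
Let $f_1,f_2,f_1+f_2$ be non-zero elements of $\cO_0$. Put $\Lambda\coloneqq\cO_0[1/(f_1+f_2)]$, $\Lambda_i\coloneqq\Lambda[1/f_i]$, and $D\coloneqq E(\Lambda_1)\cap E(\Lambda_2)$. Then $[D,D]\leq E(\Lambda)$.
\end{lemma}

\begin{proof}
For every $j$ we can write $1=a_1f_1^j+a_2f_2^j$ with $a_1,a_2\in\Lambda$. We first show
\begin{equation}\label{eq:lg}
z(X)\in E(\Lambda_1[X])\cap E(\Lambda_2[X]),\quad z(0)=1\quad\Longrightarrow\quad z(1)\in E(\Lambda).
\end{equation}
For large $j$, Lemma~\ref{lem:dil} gives $z(f_1^jX)\in E(\Lambda[X])$ and $z(Y+f_2^jX)z(Y)^{-1}\in E(\Lambda[Y,X])$. Specializing, we see that $z(a_1f_1^j)$ and $z(1)z(a_1f_1^j)^{-1}$ lie in $E(\Lambda)$. This proves \eqref{eq:lg}.

For each of our rings $\Lambda'$, an element $y\in E(\Lambda')$ has a \emph{path} $y(X)\in E(\Lambda'[X])$ with $y(0)=1$ and $y(1)=y$. It is obtained by multiplying the parameters of all root elements by $X$. Applying \eqref{eq:lg} to $y(X)^g$, with $y\in E(\Lambda)$ and $g\in D$, shows that $E(\Lambda)$ is normal in $D$.

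Let $g,h\in D$. Choose a path $g(X)$ over $\Lambda_1$ and a path $h(X)$ over $\Lambda_2$. For large $j$, Lemma~\ref{lem:dil} gives $h(f_2^jX)\in E(\Lambda[X])$. Applied over $\Lambda_2[X,Y]$ in the variable $Z$, it also gives
$$
g(X)\,h(Y+f_1^jZ)\,h(Y)^{-1}g(X)^{-1}\in E(\Lambda_2[X,Y,Z]).
$$
Put $h'\coloneqq h\cdot h(a_2f_2^j)^{-1}\in hE(\Lambda)\subseteq D$. Setting $Y=a_2f_2^j$ and $Z=a_1$, we see that
$$
z(X)\coloneqq g(X)h'g(X)^{-1}h'^{-1}
$$
lies in $E(\Lambda_2[X])$. It lies in $E(\Lambda_1[X])$ because $g(X)$ and $h'$ do. By \eqref{eq:lg}, the images of $g$ and $h$ in $D/E(\Lambda)$ commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\Sigma_j$ consist of $0$ and all non-zero $f\in\cO_0$ with $H^{(j)}\leq E(\cO_0[1/f])$. This set is stable under multiplication by $\cO_0$. By Lemma~\ref{lem:patch}, we have $\Sigma_j+\Sigma_j\subseteq\Sigma_{j+1}$.

The substitutions $x_i\mapsto c_ix_i$ with $c_i\in G$ are automorphisms of $\cO$ which preserve $H$, $N$, the $R_\alpha$, and $\cO_0$. So they preserve $\Sigma_1$, which contains some $f\neq0$ by Lemma~\ref{lem:local}. As $G^r$ is dense, for any finite set of points of $\bG_0^r$ there is a translate of $f$ which vanishes at none of them. Thus each new translate can be chosen to lower the dimension of the common zero set. We obtain at most $1+r\dim\bG$ translates with no common zero. By the Nullstellensatz, $1$ is a sum of that many elements of $\Sigma_1$. Hence $1\in\Sigma_k$, that is,
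$$
H^{(k)}\leq E(\cO_0)\leq N.
$$
So every $v\in\freegrp_r^{(k)}$ induces the same morphism $\bG^r\to\bG$ as some singular word $w_0$. The word $vw_0^{-1}$ has content $v$ and is identically $1$.
\end{proof}

\section{The alternating groups \texorpdfstring{$A_n$}{An}}\label{sec:alt}

\subsection{Proof of the upper bound in Theorem~\ref{thm:length}}

\begin{lemma}\label{lem:alt_up}
For large $n$, the identity map of $A_n$ is cheap.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:test} to a $3$-cycle $y_0$ with support $I$ and the alternating group $S$ of a $5$-element set $J$. If the support of a conjugate $y$ misses $J$, then $N_y=\gen y$. Otherwise $\gen{S,y}$ is an alternating group of degree $5$, $6$, or $7$, and equals $N_y$. So $\{x\mid I.x\cap J\neq\emptyset\}$ is readable. Intersecting over all $I\ni i$ and $J\ni j$ gives $\{x\mid i.x=j\}$. Hence each function $x\mapsto i.x$ is readable.

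Let $\rho_i(x)$ be the number of $j\leq i$ with $j.x\leq i.x$. It is a sum of at most $n$ readable functions with values in $\{0,1\}$. Split this sum into two halves, and let $c$ be a cycle of odd length at least $n-1$. For each half $\sigma$, the map $x\mapsto c^{\sigma(x)}$ is cheap, and $\sigma(x)$ is determined by the image of one point. By Lemma~\ref{lem:boole}, $\rho_i$ is readable.

Let $\pi_i\in S_i\leq S_n$ send $j\leq i$ to the rank of $j.x$ among $1.x,\ldots,i.x$. Then $\pi_1=1$, $\pi_n=x$, and $\pi_{i-1}^{-1}\pi_i$ is the cycle $(\rho_i,\rho_i+1,\ldots,i)$. The parity of $\pi_i$ is that of $\sum_{j\leq i}(j-\rho_j)$. It is readable by the same argument, with an even involution in place of $c$. Let $\pi_i'$ be the even one of $\pi_i$ and $\pi_i\cdot(1,2)$. The maps $x\mapsto\pi_{i-1}'^{-1}\pi_i'$ are readable, hence cheap, and their product is $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fix}(i)}

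We may assume $n\geq l+2$. We follow a point through $w$ in a random tree, and then compare with $A_n$.

A \emph{cell} is a copy of $\{1,\ldots,n\}$ with its natural $S_n$-action, so each of its points has a \emph{label} in $\{1,\ldots,n\}$. Start with one cell and a uniformly random point $o$ in it. Whenever $z$ is an existing point, $y\in\{x_1^{\pm1},\ldots,x_r^{\pm1}\}$, and $z.y$ is undefined, create a new cell. Let $z.y$ be an independent uniformly random point of it, and put $(z.y).y^{-1}\coloneqq z$. This produces a random set $X$ with an action of $S_n\ast\freegrp_r$. Its cells are the vertices of a tree, whose edges are the pairs $\{z,z.y\}$.

Fix $y=x_i^{\pm1}$. The construction can also be started from the edge $\{o,o.y\}$, by giving its ends independent uniform labels and growing the two halves of the tree independently. This description is symmetric under exchanging the ends and inverting $y$. So $(X,o.y)$ has the same distribution as $(X,o)$, up to label-preserving isomorphism. The same is clear for $y\in S_n$, and therefore holds for all $y\in S_n\ast\freegrp_r$. In particular, the label of $o.y$ is always uniform.

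Write \eqref{eq:word} as $y_1\cdots y_{2l+1}$, with the variables in the even positions, and put $z_t\coloneqq o.y_1\cdots y_t$. A closed path in a tree reduces to the empty path. As $w$ is non-singular, $z_0$ and $z_{2l+1}$ therefore lie in different cells. Call the trajectory $(z_t)$ \emph{good} if distinct points on it have distinct labels.

\begin{lemma}\label{lem:good}
The trajectory is good with probability at least $1-4l^4/n$.
\end{lemma}

\begin{proof}
Suppose that $z_s\neq z_t$ have the same label, where $s<t$. They lie in different cells, which are separated by an edge $e$. Let $a\leq b$ be the first and the last of the steps $s+1,\ldots,t$ which cross $e$. Both cross it in the same direction, so $z_a=z_b$. Hence the following event occurs: the path from $z_{a-1}$ along $y_{a-1}^{-1}\cdots y_{s+1}^{-1}$ and the path from $z_a$ along $y_{b+1}\cdots y_t$ both avoid the edge $\{z_{a-1},z_a\}$, and they end at the same label.

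Fix $(s,a,b,t)$ and move the root to $z_{a-1}$. For a given label $i$, the event that the first path avoids the edge and ends at $i$ depends only on one half of the tree. Its probability is at most $1/n$, as the label of the endpoint is uniform. The same holds for the second path and the other half. By independence, the event above has probability at most $n\cdot n^{-2}$. There are at most $2l\cdot l\cdot l\cdot2l$ choices of $(s,a,b,t)$.
\end{proof}

Consider the label sequence of a good trajectory which uses $k$ distinct edges. It occurs in the tree with probability $n^{-1-k}$. It also prescribes a starting point in $\{1,\ldots,n\}$ and $r$ partial permutations, with $k\leq l$ values in total. Since $A_n$ is $(n-2)$-transitive, a random point and a random $g\in A_n^r$ obey these prescriptions with probability at least $n^{-1-k}$. In that case $w(g)$ moves the point. Different label sequences give disjoint events. By Lemma~\ref{lem:good}, a random point is thus fixed by $w(g)$ with probability at most $4l^4/n$. This proves Theorem~\ref{thm:fix}(i).

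\section{The classical groups}\label{sec:class}

Let $\tilde G$ and $V=K^n$ be as in Theorem~\ref{thm:fix}(ii), and let $G$ be the quotient of $\tilde G$ by its scalars. Put $Q\coloneqq\card K\in\{q,q^2\}$. This covers all simple classical groups, since $\Omega_{2m+1}(q)\cong\Sp_{2m}(q)$ for even $q$.

We call a vector \emph{isotropic} if the quadratic or hermitian form vanishes on it. In the linear and symplectic cases all vectors are isotropic. A subspace containing a hyperbolic plane is spanned by those of its isotropic vectors which are not perpendicular to that plane. Applying this to $W\cap z^\perp$ gives the following fact.
\begin{itemize}
\item[($\ast$)] If $W$ is non-degenerate of dimension at least $10$, and $z,z'\in W$ satisfy $z'\notin\gen z$, then there is an isotropic $e\in W\setminus\gen z$ with $(e,z)=0\neq(e,z')$.
\end{itemize}

\subsection{Proof of the upper bound in Theorem~\ref{thm:length}}

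Let $n$ be large. A \emph{standard projection} is the projection $\pi\colon V\to V_0$ belonging to a decomposition $V=V_0\oplus V_1$ with $\dim V_0=10$. If there is a form, we require that $V_0$ is a sum of hyperbolic planes and $V_1=V_0^\perp$.

\begin{lemma}\label{lem:proj}
For a standard projection $\pi$ and an isotropic vector $v\neq0$, the set $\{x\in G\mid\pi(v.x)\neq0\}$ is readable.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:test}, with $S$ the quasisimple classical group of $V_0$ and $y_0$ a long root element. For each conjugate $y$ we can write $V=W\oplus W'$, where $W\supseteq V_0+[V,y]$ has bounded dimension and $\gen{S,y}$ fixes $W'$ pointwise. In a basis adapted to $W=V_0\oplus(W\cap V_1)$, the group $S$ acts in a fixed way and $y$ is one of a small number of matrices. This gives (a). For (b) we distinguish three cases.

\emph{Symplectic and unitary groups.} Here $y$ is a transvection with some centre $\gen z$. If $\pi(z)=0$, then $y$ commutes with $S$. Otherwise $(e,z)\neq0$ for some isotropic $e\in V_0$.

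\emph{Linear groups.} Here $y$ is a map $u\mapsto u+f(u)z$. If $\pi(z)=0$ or $f|_{V_0}=0$, then the $S$-conjugates of $y$ share their centre or their axis, so they commute. Otherwise $S$ contains a transvection $u\mapsto u+f'(u)e$ with $f(e)f'(z)\neq0$.

\emph{Orthogonal groups.} Here $\Pi=[V,y]$ is a totally isotropic plane. If $\pi$ kills some $0\neq z\in\Pi$, then $N_y$ lies in the abelian unipotent radical of the stabilizer of $\gen z$. Otherwise $\pi(\Pi)$ has a basis $a,b$. Using ($\ast$) twice, we find perpendicular isotropic vectors $e,e'\in V_0$ with $(e,b)=0$ and $(e,a)(e',b)\neq0$. So the plane $\gen{e,e'}$ is paired non-degenerately with $\Pi$.

In each case, either $N_y$ is abelian, or $S$ contains a long root subgroup $X$ opposite to the one containing $y$. Two opposite root subgroups generate $\SL_2(q)$, so $X$ is then a Sylow subgroup of $\gen{X,y}$. Thus $N_y$ meets $X$ non-trivially, and $N_y\geq S$. This proves (b).

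In the first case we conclude by taking $y_0$ with centre $\gen v$. In the second we take the union of the sets obtained from the transvections $u\mapsto u+f(u)v$, where $f$ runs through a basis of the annihilator of $v$. In the third we take the union over planes $\gen{v,v'}$, where the isotropic vectors $v'$ represent a basis of $v^\perp/\gen v$. This suffices because $\dim\pi(v^\perp.x)\geq9$.
\end{proof}

If there is a form, write $V$ as an orthogonal sum of hyperbolic planes and one further summand of dimension at most $4$ which contains a hyperbolic plane. Fix a basis consisting of hyperbolic pairs in the planes and of isotropic vectors in the last summand. In the linear case fix any basis, and take its lines as the summands.

\begin{lemma}\label{lem:matrix}
There is a matrix-valued function $x\mapsto\hat x$ on $G$ with readable entries, such that $\hat x$ is a non-zero scalar multiple of a lift of $x$.
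\end{lemma}

\begin{proof}
Let $v\neq0$ be isotropic. Let $W$ be a sum of boundedly many summands with $\dim W\geq30$, and let $z$ be the $W$-component of $v.x$. For $z'\in W\setminus\gen z$, there is a standard projection $\pi$ which has image in $W$, kills the other summands, and satisfies $\pi(z)=0\neq\pi(z')$. This is clear in the linear case. Otherwise, extend the vector $e$ from ($\ast$) to a sum $V_0$ of five hyperbolic planes in $W\cap z^\perp$. So $\gen z$ is determined by which of these projections kill $v.x$. There is a small number of such projections and of possible values of $\gen z$. By Lemma~\ref{lem:proj}, $\gen z$ is readable.

Hence the vanishing of each coordinate of $v.x$ and the ratio of any two coordinates are readable. So the vector $\overline{v.x}$, obtained by scaling the first non-zero coordinate to $1$, has readable entries.

Fix a lift of $x$, and write $v.x=\mu(v)\,\overline{v.x}$. If $v,v'$ span a totally isotropic plane, then
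$$
\overline{(v+v').x}=a\,\overline{v.x}+b\,\overline{v'.x}
$$
for a unique pair $(a,b)$, and $\mu(v')/\mu(v)=b/a$. This pair is readable, as each of the $Q^2$ candidates can be tested coordinatewise. For any two basis vectors $v_1,v_j$, some $v'$ spans a totally isotropic plane with each of them. So $\mu(v_j)/\mu(v_1)$ is readable, and we take $\hat x\coloneqq\mu(v_1)^{-1}x$.
\end{proof}

\begin{lemma}\label{lem:arith}
Consider matrix-valued functions of size $O(n)$ with readable entries. Products of a small number of them, their determinants, and their inverses (where these exist) again have readable entries.
\end{lemma}

\begin{proof}
The group $\tilde G$ contains $\SL_{3m}(K)$, with $m\geq n/7$, acting naturally on a totally isotropic subspace spanned by basis vectors. Represent an $m\times m$ matrix $M$ by the block elementary matrix $e_{12}(M)$. If $M$ has readable entries, then $e_{12}(M)$ is a product of $m^2$ readable maps, so it is cheap. The converse holds by Lemmas~\ref{lem:matrix} and~\ref{lem:boole}(iii).

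We have $e_{12}(M+M')=e_{12}(M)e_{12}(M')$ and $e_{13}(MM')=[e_{12}(M),e_{23}(M')]$, and constants conjugate the block positions into each other. Cut the given matrices, padded with zeros, into boundedly many $m\times m$ blocks. One matrix multiplication then increases the maximal word length by a bounded factor. A balanced product tree has depth $O(\log(nq))$, so the final length is small.

By Berkowitz \cite{Ber}, the coefficient vector of the characteristic polynomial of a $k\times k$ matrix $M$ is a product of $k$ matrices of size at most $k+1$. Up to sign, their entries are $0$, $1$, or products of at most $k$ submatrices of $M$. Two applications of the first assertion therefore handle determinants. Cramer's rule handles inverses.
\end{proof}

\begin{lemma}\label{lem:class_up}
For large $n$, the group $G$ has a mixed identity with content $x$ of small length.
\end{lemma}

\begin{proof}
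For $X,Y\subseteq G$, write $X\red Y$ if a word with content $x$ and of small length maps $X$ into $Y$. Such words can be composed, and we must show $G\red\{1\}$.

Suppose that $Y$ is readable, and that for some subgroup $G_1$ every coset $xG_1$ with $x\in X$ meets $Y$ in at least a fixed positive proportion. Then $X\red Y$. Indeed, a random choice gives $O(\log\card G)$ elements $c_j\in G_1$ such that each $x\in X$ satisfies $xc_j\in Y$ for some $j$. The first such $c_j$ is a readable function of $x$.

Group the basis vectors so that $V=E_1\oplus E_2\oplus V'\oplus E_2'\oplus E_1'$. Here $E_1\oplus E_2$ and $E_1'\oplus E_2'$ are totally isotropic, $E_i'$ is dual to $E_i$, and $\dim E_1=\dim E_2\eqqcolon k$. The space $V'$ has bounded dimension and contains the last summand. In the linear case omit the $E_i'$. Let $L$, $U^+$, $U^-$ be the block diagonal and the upper and lower block unitriangular subgroups of $\tilde G$. We use the same letters for their images in $G$.

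\emph{Step 1: $G\red U^-LU^+$.} This big cell is defined by the non-vanishing of boundedly many minors, so it is readable. The number of blocks is bounded, so by the order formulas its density $\card{U^+}^2\card L/\card G$ is at least an absolute constant. Apply the observation above with $G_1=G$.

\emph{Step 2: $U^-LU^+\red L$.} By block elimination and Lemma~\ref{lem:arith}, the two unipotent factors of $x$ have readable entries. So it suffices to show that a map $u$ into $U^\pm$ with readable entries is cheap. Filter $U^\pm$ by the distance from the block diagonal. There are at most four layers. Each layer is an additive group of matrices, and is the direct sum of a small number of relative root spaces. These occupy disjoint sets of boundedly many matrix positions. Hence the components of $u$ in the first layer are readable, and a product of fixed lifts of them is cheap. Dividing $u$ by this product moves it into the next term of the filtration and keeps its entries readable. After four rounds we are done.

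\emph{Step 3: $L\red\{1\}$.} For $x\in L$, let $M_1,M_2$ be the blocks of $\hat x$ on $E_1,E_2$. If $M\in\GL_k(K)$ has readable entries, then
$$
D(M)\coloneqq\diag(M,M^{-1})\in\SL(E_1\oplus E_2)\leq\tilde G
$$
is cheap. Indeed, by Whitehead's identity it is a product of six block elementary matrices with blocks $\pm M^{\pm1}$ or $\pm1$. The map $x\mapsto xD(M_2)$ gives $L\red L_1$, where $L_1$ is the subgroup on which $M_2$ is scalar.

Let $L_2\subseteq L_1$ be the readable set on which the first basis vector $e_1$ is cyclic for $M_1$. Choosing $e_1.M_1,e_1.M_1^2,\ldots$ successively, we see that its proportion in each coset of $\SL(E_1)$ in $L_1$ is
$$
\prod_{j=1}^{k-1}\frac{Q^k-Q^j}{Q^k-Q^{j-1}}=\frac{Q^k-Q^{k-1}}{Q^k-1}\geq\frac12.
$$
Thus $L_1\red L_2$.

For $x\in L_2$, let $Z$ be the matrix with rows $e_1.M_1^j$ for $0\leq j<k$. The blocks of $D(Z)xD(Z)^{-1}$ on $E_1$ and $E_2$ are proportional to the companion matrix $ZM_1Z^{-1}$ and to the identity. Left multiplication by $k-1$ elementary matrices in $\SL(E_1)$, with readable parameters, clears the last row of the companion matrix apart from its first entry. The result lies in a set $L_3$ of small size, since the action on $E_i$ determines that on $E_i'$ and $\dim V'$ is bounded. So $L_2\red L_3$. Finally, singletons are readable by Lemma~\ref{lem:matrix}. Hence inversion on $L_3$ is cheap, and $L_3\red\{1\}$.
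\end{proof}

\subsection{Proof of Theorem~\ref{thm:fix}(ii)}

We may assume $n\geq2l+3$, as otherwise $\card V\leq Q^{6l^2}$. After conjugating, we may also assume $c_0=1$.

\begin{lemma}\label{lem:orbit}
For $k\leq l$, the $\tilde G$-orbit of a linearly independent $k$-tuple has at least $Q^{nk-5k^2}$ elements.
\end{lemma}

\begin{proof}
Let $k\geq1$. We first count the images under the full isometry group, using Witt's theorem. Once $j<k$ images are chosen, the next one must lie in a given coset of their perpendicular space, give the form a prescribed value, and avoid their span. The perpendicular space has dimension $n-j$ and contains a hyperbolic plane, on which the form takes all its possible values. So there are at least $Q^{n-j-2}-Q^j\geq Q^{n-j-3}$ choices. This bound also holds for $\GL(V)$. The index of $\tilde G$ in the full group is at most $Q^2$, and $k(k-1)/2+3k+2\leq5k^2$.
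\end{proof}

Let $R$ be the space of all tuples $z=(z_1,\ldots,z_l)$, with $z_j=(z_j^-,z_j^+)\in V\oplus V$, which satisfy
$$
z_j^{\varepsilon(j)}.c_j=z_{j+1}^{-\varepsilon(j+1)}\qquad(j\in\ints/l\ints).
$$
The fixed vectors of $w(g)$ correspond bijectively to those $z\in R$ with
\begin{equation}\label{eq:graph}
z_j^+=z_j^-.g_{i(j)}\qquad(j=1,\ldots,l).
\end{equation}
The \emph{pattern} of $z$ is the tuple $\mathcal P=(\mathcal P_1,\ldots,\mathcal P_r)$, where $\mathcal P_i$ is the space of linear relations among the $z_j$ with $i(j)=i$. Let $k_i$ be the dimension of the span of these $z_j$, and put $k\coloneqq\sum_ik_i\leq l$. Let $R_{\mathcal P}\leq R$ be the subspace of tuples which satisfy all relations in $\mathcal P$. The next lemma is where the content is used.

\begin{lemma}\label{lem:pattern}
We have $\dim R_{\mathcal P}\leq nk$.
\end{lemma}

\begin{proof}
Let $v\neq1$ be the content of $w$. Its word map on $\SL_2(\overline K)$ is dominant \cite{Borel}. So there is $h\in\SL_2(\overline K)^r$ such that $(c_1\cdots c_l)\otimes v(h)$ does not have the eigenvalue $1$ on $V\otimes_K\overline K{}^2$. This operator is the value of $w$ when each constant $c$ acts as $c\otimes1$ and $g_i=1\otimes h_i$. For these $g_i$, the system \eqref{eq:graph} therefore has only the zero solution in $R_{\mathcal P}\otimes_K\overline K{}^2$. On this space, the relations in $\mathcal P$ reduce \eqref{eq:graph} to its instances for $k$ of the indices $j$. Each instance consists of $2n$ linear equations over $\overline K$. Hence $2\dim R_{\mathcal P}\leq2nk$.
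\end{proof}

Let $z\in R$ have pattern $\mathcal P$. Independent vectors in the graph of a linear map have independent first components. So if \eqref{eq:graph} can hold at all, it prescribes $g_i$ on $k_i$ independent vectors. By Lemma~\ref{lem:orbit}, it holds for random $g\in\tilde G^r$ with probability at most $Q^{-nk+5l^2}$. By Lemma~\ref{lem:pattern}, each pattern thus contributes at most $Q^{5l^2}$ to the average number of fixed vectors. There are at most $Q^{l^2}$ patterns. This proves Theorem~\ref{thm:fix}(ii).

\section{The dependence on the field size}\label{sec:field}

\begin{lemma}\label{lem:ultra}
For a fixed root system with two root lengths, the corresponding untwisted finite simple groups have non-singular mixed identities of bounded length.
\end{lemma}

\begin{proof}
Otherwise the shortest length tends to infinity along a sequence $q_j\to\infty$. A non-principal ultraproduct $K$ of the fields $\finfield_{q_j}$ is infinite and perfect. Theorem~\ref{thm:alg} gives a non-singular word which is trivial on $\bG(K)^2$ and whose constants are finite products of root elements. By \L o\'s's theorem, for almost all $j$ there is such a word over $\finfield_{q_j}$, with the same content and length. This is a contradiction.
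\end{proof}

For the lower bounds we go in the opposite direction, as in \cite{BEST}. Bounding the degree in each variable separately makes the estimate independent of the rank.

\begin{lemma}\label{lem:degree}
Let $G$ be a finite simple group of Lie type over $\finfield_q$ which is untwisted or of type ${}^2D_m$. A mixed identity $w$ for $G$ of length $l<q/4$ is trivial on the ambient adjoint group $\bG(\overline{\finfield}_q)$.
\end{lemma}

\begin{proof}
Consider the one-parameter subgroups $t\mapsto u_{\pm\alpha}(t)$ for the simple roots $\alpha$. In type ${}^2D_m$, replace those of the two interchanged roots $\alpha,\alpha'$ by $t\mapsto u_{\pm\alpha}(\lambda t)u_{\pm\alpha'}(\lambda^qt)$, where $\lambda$ runs through an $\finfield_q$-basis of $\finfield_{q^2}$. These maps send $\finfield_q$ into $G$ and have degree at most $4$ in the adjoint representation. Over $\overline{\finfield}_q$ their images generate $\bG$, so some product $\xi_1(t_1)\cdots\xi_s(t_s)$ of them is surjective.

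Substitute such a product for each $x_i$, with independent parameters. The matrix entries of $w-1$ become polynomials of degree at most $4l<q$ in each parameter. They vanish at all $\finfield_q$-points, and hence they are zero.
\end{proof}

The following is the cohomological argument of Gerstenhaber and Rothaus \cite{GR}.

\begin{lemma}\label{lem:coh}
Let $\bG$ be a simple algebraic group over an algebraically closed field. If a word with constants is trivial on $\bG^r$, then its content lies in $[\freegrp_r,\freegrp_r]$.
\end{lemma}

\begin{proof}
Setting all variables but one equal to $1$, we may assume that the content of the word $w$ is $x^k$. We must show $k=0$. In $\ell$-adic cohomology with coefficients in $\mathbb Q_\ell$, we have $H^1(\bG)=H^2(\bG)=0$ and $H^3(\bG)\neq0$, see \cite[Sommes trig., \S8]{Del}. By the K\"unneth formula, multiplication pulls $\xi\in H^3(\bG)$ back to $\xi\otimes1+1\otimes\xi$. Thus $\varphi\mapsto\varphi^\ast\xi$ is a homomorphism on the group of morphisms $\varphi\colon\bG\to\bG$ under pointwise multiplication. It kills the constants. Hence $k\xi=w^\ast\xi=0$ for all $\xi$, and $k=0$.
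\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Part (i) follows from Lemmas~\ref{lem:bounded}, \ref{lem:alt_up}, and~\ref{lem:class_up}.

Let $w$ be a non-singular mixed identity of length $l$. If $G=A_n$, then $n\leq4l^4$ by Theorem~\ref{thm:fix}(i). If $G$ is classical, lift the constants to $\tilde G$. All values of $w$ are then scalars, and some scalar $\lambda$ occurs with probability at least $1/Q$. Theorem~\ref{thm:fix}(ii), applied to $\lambda^{-1}w$, gives $n-1\leq6l^2$. For the other groups $n=1$. This proves (ii).

For (iii) we may assume that $G$ is of Lie type. Then $l=\Omega(n^{1/2})$, so it suffices to show $l=\Omega(q^{1/2})$.
\begin{itemize}
\item If $G$ has two root lengths, then by assumption the content lies outside $[\freegrp_r,\freegrp_r]$. Lemmas~\ref{lem:degree} and~\ref{lem:coh} give $l\geq q/4$.
\item An adjoint simply laced group over an algebraically closed field has no mixed identity \cite{Gor}. So Lemma~\ref{lem:degree} gives $l\geq q/4$ for the other untwisted groups and for ${}^2D_m$.
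\item Every mixed identity for $\PSU_n(q)$ has length $\Omega(q)$, uniformly in $n$, by \cite[Theorem~4]{BST1}.
\item Every mixed identity for a group of type ${}^3D_4$, ${}^2E_6$, ${}^2B_2$, ${}^2G_2$, or ${}^2F_4$ has length $\Omega(q^{1/2})$, by \cite[Theorem~2.4]{BEST}.
\end{itemize}
This covers all types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The listed groups have non-singular mixed identities of bounded length by Lemma~\ref{lem:ultra}, and each of the finitely many other members has the law $x^{\card G}$. Conversely, suppose that the lengths are bounded on $\mathcal F$. By Theorem~\ref{thm:length}(iii), all but finitely many members have two root lengths. By Theorem~\ref{thm:length}(ii), their ranks are bounded.
\end{proof}

\section{Outlook and further comments}

For $\PSp_{2m}(q)$ and $\Omega_{2m+1}(q)$, the length of a shortest non-singular mixed identity is $\Omega(m^{1/2})$. It is bounded above both by a polynomial in $mq$ and by a function of $m$ alone. Our proof gives no explicit estimate for this function, and we do not know whether it is polynomial. This is the only case in which the length is not determined up to polynomial equivalence. We have made no attempt to optimize the exponents in Theorem~\ref{thm:length}.

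In the setting of Theorem~\ref{thm:alg}, the contents of the words which are trivial on $\bG^r$ form a fully invariant subgroup of $\freegrp_r$. By Lemma~\ref{lem:coh}, it lies between $\freegrp_r^{(k)}$ and $[\freegrp_r,\freegrp_r]$. It would be interesting to identify this subgroup, and to write down a short non-singular mixed identity for $\PSp_4$. For simply laced groups, our results leave open whether every non-singular word map with constants is dominant.

Finally, \cite[Question~1]{BST2} was proposed as a route to the problem of whether coset identities of finitely generated profinite groups imply laws. Theorem~\ref{thm:finite} does not decide that problem. It does show that a positive solution by way of finite groups must use more about a coset identity than its non-singularity.

\end{document}
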